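\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\dot H^{-1/2}}

\begin{document}

\title[Asymptotically linear decay for the quasi-geostrophic equation]{Asymptotically linear decay of weak solutions to the 2D dissipative quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible large time behaviours in $L^2$ of solutions to the 2D quasi-geostrophic equation with dissipation $(-\Delta)^\alpha$, $0<\alpha\le1$, assuming only that the initial data is in $L^2$. For each $\kappa<2$, a Leray solution that does not vanish in finite time differs from a solution of the linear equation by less than the $\kappa$-th power of its own norm. This fails for $\kappa>2$. When $\alpha\ge\frac12$ the result covers every nonzero weak solution in the energy class. Conversely, every linear solution is the asymptotic state of a nonlinear one. We also prove that a solution and the linear flow of its initial data have the same algebraic decay rates up to $t^{-3/(2\alpha)}$, and that this threshold is optimal.
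\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article concerns the equation
\begin{equation}\label{qg}
\theta_t+u\cdot\nabla\theta+(-\Delta)^\alpha\theta=0,\qquad u=-\nabla^\perp\Lambda^{-1}\theta,\qquad\theta(x,0)=\theta_0(x),
\end{equation}
where $x\in\R^2$, $t>0$, $0<\alpha\le1$, $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The real function $\theta$ is a temperature, transported by the divergence free velocity $u$. We write $\|\cdot\|$ for the $L^2$ norm, $A=(-\Delta)^\alpha$ and $S(t)=e^{-tA}$.

A \emph{weak solution} is a distributional solution in $C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^\alpha)$. It is a \emph{Leray solution} if
\begin{equation}\label{sei}
\|\theta(t)\|^2+2\int_s^t\|A^{1/2}\theta\|^2\,d\tau\le\|\theta(s)\|^2
\end{equation}
for $s=0$ and almost every $s>0$, and for all $t\ge s$. Leray solutions exist for all $\theta_0\in L^2$, and when $\alpha\ge\frac12$ every weak solution is one (see Section \ref{s:exist}).

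Let us review what is known about their decay. Weak solutions were constructed by Resnick \cite{Re}, and Constantin and Wu \cite{CW} obtained the rate $t^{-1/(2\alpha)}$ for data in $L^1\cap L^2$. For $\frac12<\alpha\le1$, Niche and Schonbek \cite{NS1} proved that
\begin{equation}\label{old}
\lim_{t\to\infty}\|\theta(t)\|=0\qquad\text{when }\theta_0\in L^2,
\end{equation}
that the convergence is not uniform, and that data in $L^p\cap L^2$, $1\le p<2$, give rise to a solution decaying like $t^{-\frac1{2\alpha}(\frac2p-1)}$. In \cite{NS2} they treated $0<\alpha\le1$ and data with a \emph{decay character} $r^*>-1$, meaning that $\int_{|\xi|<r}|\hat\theta_0|^2\,d\xi$ behaves like $r^{2+2r^*}$ as $r\to0$. They obtained
\begin{equation}\label{char}
C_1(1+t)^{-\frac{1+r^*}{2\alpha}}\le\|\theta(t)\|\le C_2(1+t)^{-\frac{1+r^*}{2\alpha}}
\end{equation}
for $r^*\le1-\alpha$. For larger $r^*$ their upper bound stays at $t^{-\frac{2-\alpha}{2\alpha}}$. Brandolese \cite{Br} characterized the data whose linear flow obeys \eqref{char}, and showed that some functions in $L^2$ have no decay character. For integrable or localized data there are asymptotic profiles and expansions; see Carrillo and Ferreira \cite{CF}, \'O hAodha and Iwabuchi \cite{OI} and Yamamoto \cite{Ya}.

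In each of these results, anything beyond \eqref{old} requires a hypothesis on the low frequencies of $\theta_0$, and errors are measured against a power of $t$. Our main theorem needs no such hypothesis, and measures the error against the solution itself.

\begin{Theorem}\label{t:main}
Let $0<\alpha\le1$ and let $\theta$ be a Leray solution with $\theta_0\in L^2$. Then $\|\theta(t)\|\to0$, and one of the following holds.
\begin{enumerate}
\item[(i)] For every $1\le\kappa<2$ there is a nonzero $\theta_+\in L^2$ such that
\begin{equation}\label{main}
\lim_{t\to\infty}\frac{\|\theta(t)-S(t)\theta_+\|}{\|S(t)\theta_+\|^\kappa}=0 .
\end{equation}
\item[(ii)] $\theta(t)=0$ for all large $t$.
\end{enumerate}
If $\theta_0\ne0$ and $\theta\in L^3_{loc}((0,\infty);L^3)$, then {\rm(i)} holds. For nonzero data this includes every weak solution when $\alpha\ge\frac12$, and the vanishing viscosity solutions of Lemma \ref{l:exist} for all $\alpha$.
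\end{Theorem}

The proof has two steps. We first show that $\|\theta(t)\|$ is comparable to a logarithmically convex function $m(t)$. This adapts the convexity method of Agmon and Nirenberg \cite{AN} to solutions known only to satisfy \eqref{sei}. We then define $\theta_+$ by an integral of Lyapunov--Perron type. As $A$ has no spectral gap, we cut its spectrum at the moving point $-\kappa m'(t)/m(t)$, and convexity takes the place of the gap. The high frequencies are controlled through the energy inequality, in the spirit of Schonbek's Fourier splitting \cite{Sc}.

The next result is a converse.

\begin{Theorem}\label{t:conv}
Let $0<\alpha\le1$ and let $f\in L^2$ be nonzero. There is a Leray solution $\theta\in L^\infty((0,\infty);H^3)$ such that
\[
\|\theta(t)-S(t)f\|=o(\|S(t)f\|)\qquad\text{as }t\to\infty .
\]
\end{Theorem}

The two theorems together identify all the laws by which the energy can decay. The list does not depend on $\alpha$.

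\begin{Corollary}\label{c:laws}
Let $E(t)$ be a positive function. There is a Leray solution with $\|\theta(t)\|^2/E(t)\to1$ if and only if
\[
\lim_{t\to\infty}\frac1{E(t)}\int_0^\infty e^{-2\lambda t}\varphi(\lambda)\,d\lambda=1
\]
for some nonzero, nonnegative $\varphi\in L^1(0,\infty)$. In particular, in case {\rm(i)} of Theorem \ref{t:main}, $-t^{-1}\log\|\theta(t)\|$ has a finite limit. Also, for every positive function $\omega(t)\to0$ there is a solution with $\|\theta(t)\|/\omega(t)\to\infty$.
\end{Corollary}

For algebraic rates we can say when $\theta_+$ may be replaced by $\theta_0$.

\begin{Theorem}\label{t:alg}
Let $0<\alpha\le1$, $0<\beta\le\frac3{2\alpha}$, and let $\theta$ be a Leray solution. Then $\|\theta(t)\|=O(t^{-\beta})$ if and only if $\|S(t)\theta_0\|=O(t^{-\beta})$. If these bounds hold and $\beta<\frac3{2\alpha}$, then
\[
\|\theta(t)-S(t)\theta_0\|=o(t^{-\beta}).
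\]
\end{Theorem}

The linear flow obeys \eqref{char} for all finite $r^*>-1$ \cite[Theorem 2.10]{NS2}. Hence Theorem \ref{t:alg} extends \eqref{char} from $r^*\le1-\alpha$ to $r^*<2$, and raises the limiting exponent from $\frac{2-\alpha}{2\alpha}$ to $\frac3{2\alpha}$. It also gives the $L^p\cap L^2$ rate of \cite{NS1} for every Leray solution. The argument follows the scheme of Wiegner \cite{Wi} for the Navier--Stokes equations, combined with the cancellation in the nonlinear term used by Resnick \cite{Re} and Marchand \cite{Ma}.

Neither of the thresholds $2$ and $\frac3{2\alpha}$ can be raised.

\begin{Theorem}\label{t:sharp}
Let $0<\alpha\le1$. There are Leray solutions in $L^\infty((0,\infty);H^3)$ with each of the following properties.
\begin{enumerate}
\item[(a)] Given $\kappa>2$: no $f\in L^2$ satisfies $\|\theta(t)-S(t)f\|=O(\|\theta(t)\|^\kappa)$.
\item[(b)] $\|\theta(t)\|\le Ce^{-t}$, while $\|S(t)\theta_0\|\ge ct^{-\frac3{2\alpha}}$ for large $t$.
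\item[(c)] $\|S(t)\theta_0\|\le Ce^{-t}$, while $\|\theta(t)\|\ge ct^{-\frac3{2\alpha}}$ for large $t$.
\end{enumerate}
\end{Theorem}

The lower bounds come from a quadratic form which plays the role of the matrix in the criterion of Miyakawa and Schonbek \cite{MS}.

\begin{Remark}
The closest results we know concern other equations. When the linear part has discrete spectrum, asymptotics along eigenfunctions go back to Foias and Saut \cite{FS}; see also Ghisi, Gobbino and Haraux \cite{GGH}. For the Navier--Stokes equations in unbounded domains, Okabe \cite{Ok} and Skal\'ak \cite{Sk} proved that the energy concentrates in frequency, at a place determined by the exponential rate of decay. Theorem \ref{t:main} goes further by producing an asymptotic linear solution. Fast decaying flows in the whole space have been built from symmetries, from invariant manifolds (Gallay and Wayne \cite{GW}) or by forcing; see Brandolese and Pageard \cite{BP}. Theorem \ref{t:conv} uses neither symmetry nor forcing, and the exponentially decaying solutions in Theorem \ref{t:sharp} have a nonzero nonlinear term.
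\end{Remark}

\begin{Remark}
We leave two questions open: whether \eqref{main} holds with $\kappa=2$, and whether, for $\alpha<\frac12$, a nonzero Leray solution outside $L^3_{loc}((0,\infty);L^3)$ can vanish in finite time.
\end{Remark}

Section \ref{s:prel} contains the facts on existence and the basic estimates. Theorem \ref{t:main} is proved in Section \ref{s:main}, Theorem \ref{t:conv} and Corollary \ref{c:laws} in Section \ref{s:conv}, and Theorems \ref{t:alg} and \ref{t:sharp} in Section \ref{s:alg}.

\section{Preliminaries}\label{s:prel}

\subsection{Existence of solutions and the energy inequality}\label{s:exist}

The three lemmas below are essentially known, and we prove them in the form we need. The first uses the commutator argument of DiPerna and Lions \cite{DL}; for $\alpha=\frac12$ on the torus it appears in Yuzbasioglu \cite[Remark 2.2]{Yu}.

\begin{Lemma}\label{l:ee}
If $\frac12\le\alpha\le1$, every weak solution satisfies \eqref{sei} with equality for all $0\le s\le t$, and belongs to $L^3_{loc}([0,\infty);L^3)$.
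\end{Lemma}

\begin{proof}
Let $\theta_\epsilon=j_\epsilon*\theta$ be a standard mollification. As $\nabla\cdot u=0$, we have $\partial_t\theta_\epsilon+u\cdot\nabla\theta_\epsilon+A\theta_\epsilon=r_\epsilon$, where
\[
r_\epsilon(x)=\int\nabla j_\epsilon(y)\cdot\big(u(x)-u(x-y)\big)\big(\theta(x-y)-\theta(x)\big)\,dy .
\]
Since $|\hat u|=|\hat\theta|$, it follows that $\|r_\epsilon\|_{L^1}\le C\int\min\{\epsilon|\xi|^2,\epsilon^{-1}\}|\hat\theta|^2d\xi$. The minimum is at most $|\xi|$, so $r_\epsilon\to0$ in $L^1_{loc}([0,\infty);L^1)$.

Let $T_k(z)=\max\{-k,\min\{z,k\}\}$ and $B_k(z)=\int_0^zT_k$. Multiply the equation by $T_k(\theta_\epsilon)$ and integrate. The transport term vanishes because $B_k(\theta_\epsilon)\in H^1$. In $L^2((s,t);H^\alpha)$ we have $\theta_\epsilon\to\theta$ strongly and $T_k(\theta_\epsilon)\to T_k(\theta)$ weakly. Therefore
\[
\int B_k(\theta(t))\,dx+\int_s^t\langle A^{1/2}\theta,A^{1/2}T_k(\theta)\rangle\,d\tau=\int B_k(\theta(s))\,dx .
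\]
As $k\to\infty$, $T_k(\theta)\to\theta$ weakly in the same space, and the equality follows. Finally, $\|\theta\|_{L^3}^3\le C\|\theta\|\,\|\Lambda^{1/2}\theta\|^2$.
\end{proof}

\begin{Lemma}\label{l:exist}
For $0<\alpha\le1$ and $\theta_0\in L^2$ there is a Leray solution in $L^3_{loc}((0,\infty);L^3)$, obtained as a vanishing viscosity limit.
\end{Lemma}

\begin{proof}
Add $\epsilon\Delta\theta$ to the right hand side of \eqref{qg}, and let $\theta^\epsilon$ be the global smooth solutions with data $\theta_0^\epsilon\in C_c^\infty$ converging to $\theta_0$ in $L^2$. We use the pointwise inequality $2vAv\ge A(v^2)$ of C\'ordoba and C\'ordoba \cite{CC}. Together with Nash's inequality it gives, as in Ju \cite{Ju},
\[
\frac d{dt}\|\theta^\epsilon\|_{L^4}^4\le-2\|A^{1/2}((\theta^\epsilon)^2)\|^2\le-c\|\theta^\epsilon\|_{L^4}^{4+4\alpha}\|\theta_0^\epsilon\|^{-4\alpha}.
\]
Thus $\|\theta^\epsilon(t)\|_{L^4}\le Ct^{-1/(4\alpha)}$.

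Given $\phi\in C_c^\infty$, let $v$ solve the same linear equation as $\theta^\epsilon$, with drift $u^\epsilon$ and datum $\phi$. Then $\|\theta^\epsilon-v\|\le\|\theta_0^\epsilon-\phi\|$, and $v$ is bounded in $L^2\cap L^4$. Let $\chi_R=1-\chi(\cdot/R)$, where $\chi$ is a cutoff function equal to $1$ near the origin. For $R\ge1\ge\epsilon$,
\[
\frac d{dt}\int\chi_Rv^2\le\int v^2\big(u^\epsilon\cdot\nabla\chi_R-A\chi_R+\epsilon\Delta\chi_R\big)\le C_\phi(R^{-1}+R^{-2\alpha}).
\]
Hence the $L^2$ tails of $\theta^\epsilon$ are uniformly small on bounded time intervals. By the Aubin--Lions lemma, a subsequence converges weakly in $L^2$ at every time and strongly at almost every time. The limit is a weak solution, and it inherits \eqref{sei} and the $L^4$ bound.
\end{proof}

\begin{Lemma}\label{l:small}
If $\|\theta_0\|_{H^3}$ is small enough, there is a Leray solution $\theta\in C([0,\infty);L^2)$ with $\|\theta(t)\|_{H^3}\le C\|\theta_0\|_{H^3}$. It is the only solution that is bounded in $H^3$.
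\end{Lemma}

\begin{proof}
Local existence and uniqueness in $H^3$ are classical. For $X=\|\theta\|^2+\|\Lambda^3\theta\|^2$, the Kato--Ponce commutator estimate gives
\[
X'+2\|\Lambda^\alpha\theta\|^2+2\|\Lambda^{3+\alpha}\theta\|^2\le CX^{1/2}\|\Lambda^3\theta\|^2 .
\]
Since $|\xi|^6\le|\xi|^{2\alpha}+|\xi|^{6+2\alpha}$, $X$ is nonincreasing if $X(0)$ is small.
\end{proof}

\subsection{Estimates}

We use the unitary Fourier transform and set $\gamma=1/\alpha\ge1$. Let $P_\lambda$ be the projection onto the frequencies $|\xi|^{2\alpha}<\lambda$, and $Q_\lambda=I-P_\lambda$. For a Leray solution $\theta$ put $N=N[\theta]=-\nabla\cdot(u\theta)$. Since $u\theta$ is bounded in $L^1$, for $s\le t$ we have
\begin{equation}\label{duh}
\hat\theta(\xi,t)=e^{-(t-s)|\xi|^{2\alpha}}\hat\theta(\xi,s)+\int_s^te^{-(t-\tau)|\xi|^{2\alpha}}\hat N(\xi,\tau)\,d\tau .
\end{equation}
Time integrals involving $N$ are always understood in this way, frequency by frequency.

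Let $G$ be the set of times $s$ from which \eqref{sei} holds, and define
\[
w(t)=\lim_{G\ni s\downarrow t}\|\theta(s)\| .
\]
This function is nonincreasing and right continuous. By weak continuity $\|\theta(t)\|\le w(t)$ for all $t$, with equality on $G$. Moreover,
\begin{equation}\label{wei}
w(t)^2+2\int_s^t\|A^{1/2}\theta\|^2d\tau\le w(s)^2\qquad\text{for all }0\le s\le t.
\end{equation}
We also set $h_\lambda=(w^2-\|P_\lambda\theta\|^2)^{1/2}$. Then $\|Q_\lambda\theta\|\le h_\lambda$, with equality on $G$.

\begin{Lemma}\label{l:est}
For $\lambda,\tau>0$, $\rho\ge0$ and $0\le s\le t$,
\begin{align}
&|\hat N(\xi)|\le\tfrac1{2\pi}|\xi|w^2,\qquad\|P_\lambda N\|\le\lambda^\gamma w^2,\label{Nlow}\\
&\|Q_\rho S(\tau)N\|\le Ce^{-\rho\tau}\big(\rho^{\gamma-1/2}\tau^{-1/2}+\tau^{-\gamma}\big)w^2,\label{Nker}\\
&|\langle P_\lambda N,\theta\rangle|\le\min\big\{\lambda^\gamma w^2h_\lambda,\ \lambda^{\gamma-1}w\|A^{1/2}\theta\|^2\big\},\label{flux}\\
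&e^{\lambda s}\|P_\lambda\theta(s)\|\le e^{\lambda t}w(t)+\lambda^\gamma\int_s^te^{\lambda\tau}w^2d\tau,\label{low}\\
&e^{\lambda t}h_\lambda(t)\le e^{\lambda s}w(s)+\lambda^\gamma\int_s^te^{\lambda\tau}w^2d\tau.\label{high}
\end{align}
\end{Lemma}

\begin{proof}
The bound $\|u\theta\|_{L^1}\le w^2$ gives \eqref{Nlow}. In polar coordinates it also gives $\|Q_\rho S(\tau)N\|^2\le Cw^4\int_\rho^\infty z^{2\gamma-1}e^{-2z\tau}dz$, which implies \eqref{Nker}.

Since $\int(P_\lambda\theta)\,u\cdot\nabla P_\lambda\theta=0$, we have
\[
|\langle P_\lambda N,\theta\rangle|=\Big|\int(Q_\lambda\theta)\,u\cdot\nabla P_\lambda\theta\Big|\le\|Q_\lambda\theta\|\,w\,\|\nabla P_\lambda\theta\|_{L^\infty}.
\]
By Cauchy--Schwarz in $\xi$, the last factor is at most $\lambda^\gamma w$ and at most $\lambda^{\gamma-1/2}\|A^{1/2}\theta\|$. As $\|Q_\lambda\theta\|\le\lambda^{-1/2}\|A^{1/2}\theta\|$, we obtain \eqref{flux}.

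Solving \eqref{duh} for $P_\lambda\theta(s)$ gives \eqref{low}. Next, $P_\lambda\theta$ is Lipschitz in time with values in $L^2$, and
\begin{equation}\label{lowid}
\frac d{dt}\|P_\lambda\theta\|^2=-2\|A^{1/2}P_\lambda\theta\|^2+2\langle P_\lambda N,\theta\rangle .
\end{equation}
Subtracting this from \eqref{wei} and using \eqref{flux}, we find, as measures in time,
\[
d(h_\lambda^2)\le(-2\lambda h_\lambda^2+2\lambda^\gamma w^2h_\lambda)\,dt.
\]
So $y=e^{\lambda t}h_\lambda$ satisfies $y(t)^2\le y(s)^2+2\lambda^\gamma\int_s^te^{\lambda\tau}w^2y\,d\tau$, and the quadratic form of Gronwall's lemma yields \eqref{high}.
\end{proof}

By \eqref{duh}, $\int_{t/2}^tQ_\nu S(t-s)N\,ds=Q_\nu\theta(t)-Q_\nu S(t/2)\theta(t/2)$. Hence \eqref{high} gives
\begin{equation}\label{window}
\Big\|\int_{t/2}^tQ_\nu S(t-s)N(s)\,ds\Big\|\le2e^{-\nu t/2}w(t/2)+\nu^\gamma\int_{t/2}^te^{-\nu(t-s)}w(s)^2ds .
\end{equation}

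The last lemma is needed only in Section \ref{s:alg}.

\begin{Lemma}\label{l:null}
Let $v\in L^2$ be real. Then $\widehat{N[v]}(\xi)=\int\sigma(\eta,\xi-\eta)\hat v(\eta)\hat v(\xi-\eta)\,d\eta$, where
\[
\sigma(\eta,\zeta)=\frac1{4\pi}(\eta^\perp\cdot\zeta)\Big(\frac1{|\zeta|}-\frac1{|\eta|}\Big).
\]
If also $v\in\Hm$, then $|\widehat{N[v]}(\xi)|\le|\xi|^2\|v\|_{\Hm}^2$, and
\begin{equation}\label{q}
\lim_{r\to0}r^{-2}\widehat{N[v]}(r\xi)=q[v](\xi):=\frac1{4\pi}\int\frac{(\eta^\perp\cdot\xi)(\eta\cdot\xi)}{|\eta|^3}|\hat v(\eta)|^2d\eta .
\end{equation}
\end{Lemma}

\begin{proof}
The formula follows by symmetrizing the convolution. For $\xi=\eta+\zeta$ we have $|\eta^\perp\cdot\zeta|\le|\xi|\min\{|\eta|,|\zeta|\}$ and $\big||\eta|-|\zeta|\big|\le|\xi|$. Thus $|\sigma|\le|\xi|^2|\eta|^{-1/2}|\zeta|^{-1/2}$, which gives the bound. To get \eqref{q}, expand $\sigma(\eta,r\xi-\eta)$ in $r$, and use dominated convergence and the continuity of translations of $|\eta|^{-1/2}\hat v$ in $L^2$.
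\end{proof}

\section{$L^2$ asymptotics for initial data in $L^2$}\label{s:main}

Throughout this section $\theta$ is a Leray solution and $W_\lambda(t)=e^{\lambda t}w(t)$.

\subsection{Energy estimates and logarithmic convexity}

\begin{Lemma}\label{l:zero}
$w(t)\to0$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
Let $0<\lambda\le1$. Since $\int_0^\infty\|Q_\lambda\theta\|^2dt<\infty$, there are times $t_j\to\infty$ in $G$ with $\|Q_\lambda\theta(t_j)\|\to0$. By \eqref{lowid} and \eqref{flux}, for every $s$,
\[
\lim_{t\to\infty}w(t)^2=\lim_{j\to\infty}\|P_\lambda\theta(t_j)\|^2\le\|P_\lambda\theta(s)\|^2+2w(0)\int_s^\infty\|A^{1/2}\theta\|^2d\tau .
\]
Let $\lambda\to0$ and then $s\to\infty$.
\end{proof}

\begin{Lemma}\label{l:three}
If $\lambda>0$ and $\lambda^{\gamma-1}w(t_1)\le\frac1{16}$, then
\[
W_\lambda(t)\le4\max\{W_\lambda(t_1),W_\lambda(t_2)\}\qquad\text{for }t_1\le t\le t_2 .
\]
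\end{Lemma}

\begin{proof}
Suppose that $B=\sup_{[t_1,t_2]}W_\lambda$ exceeds the right hand side. Let $a$ be the infimum of the times in $[t_1,t_2]$ at which $W_\lambda>B/4$. The function $W_\lambda$ is right continuous and can only jump downwards. So $W_\lambda(a)=B/4$ and $\sup_{[a,t_2]}W_\lambda=B$.

Let $t\in[a,t_2]$. We use $w\le\|P_\lambda\theta\|+h_\lambda$, with \eqref{low} on $[t,t_2]$ and \eqref{high} on $[a,t]$, to obtain
\[
W_\lambda(t)\le W_\lambda(t_2)+W_\lambda(a)+\lambda^\gamma\int_a^{t_2}e^{-\lambda s}W_\lambda(s)^2ds\le\frac B2+\lambda^{\gamma-1}B^2e^{-\lambda a}.
\]
Since $Be^{-\lambda a}=4w(a)\le4w(t_1)$, this gives $B\le\frac34B$, a contradiction.
\end{proof}

We call $m:[0,\infty)\to(0,1]$ an \emph{$L$-gauge} if $m(0)=1$, $m(t)\to0$, $\log m$ is convex, and the right derivative $\mu=-(\log m)'$ is at most $L$. Both $m$ and $\mu$ are then positive and nonincreasing.

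\begin{Proposition}\label{p:gauge}
If $w(t)>0$ for all $t$, then there are constants $L,K$ and an $L$-gauge $m$ such that $K^{-1}m\le w\le Km$ on $[0,\infty)$.
\end{Proposition}

\begin{proof}
We first claim that $W_L(t)\to\infty$ for some $L>0$. Otherwise $\liminf_{t\to\infty}W_\lambda(t)=0$ for every $\lambda>0$. Letting $t_2\to\infty$ along a sequence in Lemma \ref{l:three}, we get
\[
w(t)\le4e^{-\lambda(t-a)}w(a)\qquad\text{whenever }t\ge a\text{ and }\lambda^{\gamma-1}w(a)\le\tfrac1{16}.
\]
Choose $a_0$ with $w(a_0)\le\frac1{16}$, and set $\lambda_j=2^{j\alpha}$ and $a_{j+1}=a_j+\lambda_j^{-1}\log8$. As $\lambda_j^{\gamma-1}\le2^j$, induction gives $w(a_j)\le2^{-j}/16$. The $a_j$ are bounded, so $w$ vanishes at a finite time. This contradiction proves the claim.

By Lemma \ref{l:zero} there is $a'$ with $L^{\gamma-1}w(a')\le\frac1{16}$. The function $W_L$ is lower semicontinuous and tends to infinity, so it attains its minimum on $[a',\infty)$ at some point $a$. For $t\ge0$ define
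\[
\tilde m(t)=\sup_{0\le\lambda\le L}\Big(e^{-\lambda t}\inf_{s\ge a}W_\lambda(s)\Big).
\]
This is positive and finite, $\log\tilde m$ is convex with slopes in $[-L,0]$, and $\tilde m\le w$ on $[a,\infty)$.

We show that $w\le4\tilde m$ on $[a,\infty)$. Suppose that $w(t)>4\tilde m(t)$ for some $t\ge a$. Then for each $\lambda\in[0,L]$ there is $s\ge a$ with $4W_\lambda(s)<W_\lambda(t)$. Let $U_-$ be the set of $\lambda$ for which this holds with some $s<t$, and $U_+$ the set for which it holds with some $s>t$. These sets are relatively open and cover $[0,L]$. We have $0\in U_+$ by Lemma \ref{l:zero}, and $L\in U_-$ because $a$ minimizes $W_L$. By connectedness they have a common point $\lambda$. This contradicts Lemma \ref{l:three} if $\lambda>0$, and the monotonicity of $w$ if $\lambda=0$.

On $[0,a]$ both $w$ and $\tilde m$ lie between positive constants. We can therefore take $m=\tilde m/\tilde m(0)$.
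\end{proof}

\subsection{Comparison with the linear flow}

Given an $L$-gauge $m$ and $1\le\kappa<2$, put
\[
n=m^\kappa,\qquad\rho=\kappa\mu,\qquad b=m^{2-\kappa},\qquad\bar b(t)=\frac1t\int_0^tb(s)\,ds .
\]
Then $m^2=nb$, $\rho\le2L$, $\bar b\le1$ and $\bar b(t)\to0$. For all $s,t\ge0$, in either order,
\begin{equation}\label{cvx}
e^{-\rho(s)(t-s)}n(s)\le n(t),\qquad\int_t^\infty\mu b\,d\tau=\frac{b(t)}{2-\kappa}.
\end{equation}
The first relation is the convexity of $\log n$, and the second follows from $b'=-(2-\kappa)\mu b$. In the next proposition $C$ depends only on $\alpha,\kappa,L$, and $C_M$ depends also on $M$.

\begin{Proposition}\label{p:LP}
{\rm(1)} If $F(s)=P_{\rho(s)}F(s)$ is measurable and $\|F(s)\|\le K^2\rho(s)^\gamma m(s)^2$, then for all $t\ge0$
\begin{equation}\label{tail}
\int_t^\infty\|e^{(s-t)A}F(s)\|\,ds\le CK^2m(t)^2 .
\end{equation}

{\rm(2)} Let $t\ge1$, suppose that $w\le Km$ on $[0,t]$, and set
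\[
f_t=\theta_0+\int_0^te^{sA}P_{\rho(s)}N(s)\,ds .
\]
Then for every $M\ge1$
\begin{equation}\label{head}
\|\theta(t)-S(t)f_t\|\le\big(2Ke^{-M}+C_MK^2\,\bar b(t)^{1/2}\big)\,m(t)^\kappa .
\end{equation}
\end{Proposition}

\begin{proof}
(1) By \eqref{cvx}, the integrand is at most $K^2\rho(s)^\gamma e^{\rho(s)(s-t)}n(s)b(s)\le CK^2n(t)\mu(s)b(s)$. The integral of this is $CK^2n(t)b(t)$.

(2) Let
\[
\nu=\rho(t/2)+\frac2t\Big(M+\log\frac1{m(t/2)}\Big).
\]
Then $\nu\ge\rho(s)$ for $s\ge t/2$. Since $m(t/2)\ge e^{-Lt/2}$, we also have $\nu\le3L+2M$, so that $\nu^\gamma\le C_M\nu$. By \eqref{duh},
\[
\theta(t)-S(t)f_t=\int_0^tQ_{\rho(s)}S(t-s)N(s)\,ds=J_1+J_2+J_3 .
\]
Here $J_1$ is the integral over $[0,t/2]$. The terms $J_2$ and $J_3$ are the images under $P_\nu$ and $Q_\nu$ of the integral over $[t/2,t]$.

\emph{Term $J_1$.} We use \eqref{Nker} with $t-s\ge t/2\ge\frac12$, then \eqref{cvx} and the Cauchy--Schwarz inequality:
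\begin{align*}
\|J_1\|&\le CK^2n(t)\int_0^{t/2}\big(t^{-1/2}\mu^{1/2}+t^{-1}\big)b\,ds\\
&\le CK^2n(t)\Big[\Big(\int_0^\infty\mu b\,ds\Big)^{1/2}\bar b(t)^{1/2}+\bar b(t)\Big]\le CK^2n(t)\,\bar b(t)^{1/2}.
\end{align*}

\emph{Term $J_2$.} By \eqref{Nlow} and \eqref{cvx},
\[
\|J_2\|\le D:=\nu^\gamma\int_{t/2}^te^{-\rho(s)(t-s)}w(s)^2ds\le C_MK^2n(t)\,\nu t\,b(t/2).
\]
As $\mu b$ is nonincreasing, $t\mu(t/2)b(t/2)\le4\int_{t/4}^{t/2}\mu b\,ds\le Cb(t/4)$. Moreover $b\log(1/m)\le Cb^{1/2}$ and $b(t/2)\le b(t/4)\le4\bar b(t)$. Hence $\nu t\,b(t/2)\le C_M\bar b(t)^{1/2}$, and
\[
D\le C_MK^2n(t)\,\bar b(t)^{1/2}.
\]

\emph{Term $J_3$.} By \eqref{window}, $\|J_3\|\le2e^{-\nu t/2}w(t/2)+D$. The choice of $\nu$, the inequality $m^2\le n$ and \eqref{cvx} give
\[
e^{-\nu t/2}w(t/2)\le Ke^{-M}e^{-\rho(t/2)t/2}m(t/2)^2\le Ke^{-M}n(t).
\]
Adding the three bounds proves \eqref{head}.
\end{proof}

\subsection{Solutions do not vanish in finite time}

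We use the second quadratic invariant of the inviscid equation. Its conservation in $L^3$ was proved by Isett and Vicol \cite{IV}. The monotonicity of the quotient of the two invariants is familiar from the 2D Navier--Stokes equations; see Constantin, Foias, Kukavica and Majda \cite{CFKM}.

\begin{Proposition}\label{p:noext}
If $\theta_0\ne0$ and $\theta\in L^3_{loc}((0,\infty);L^3)$, then $w(t)>0$ for all $t$.
\end{Proposition}

\begin{proof}
Otherwise let $T$ be the first zero of $w$. Then $T>0$ and $\theta(T)=0$, so \eqref{duh} and \eqref{Nlow} give
\begin{equation}\label{back}
|\hat\theta(\xi,t)|\le|\xi|e^{T|\xi|^{2\alpha}}(T-t)\,w(t)^2,\qquad0\le t\le T.
\end{equation}
In particular $H(t)=\int|\xi|^{-1}|\hat\theta(\xi,t)|^2d\xi$ is bounded on $[0,T]$.

Test the equation with $\Lambda^{-1}e^{\epsilon\Delta}\theta$ on $[t_1,t_2]\subset(0,T]$. Since $\theta\in L^3((t_1,t_2)\times\R^2)$, the nonlinear term converges as $\epsilon\to0$ to $\iint\theta\,u\cdot\nabla\Lambda^{-1}\theta$. This is zero, because $u\cdot\nabla\Lambda^{-1}\theta=0$ pointwise. Thus
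\[
H(t_2)-H(t_1)=-2\int_{t_1}^{t_2}\!\!\int|\xi|^{2\alpha-1}|\hat\theta|^2\,d\xi\,dt .
\]

Choose $s\in(0,T)$ with $\theta(s)\ne0$, and $R>0$ such that $Z=w^2-RH$ is negative at $s$. By \eqref{wei} and the inequality $(|\xi|^{2\alpha}-R^{2\alpha})(|\xi|-R)\ge0$,
\[
Z(t_2)-Z(t_1)\le-2\int_{t_1}^{t_2}\!\!\int|\xi|^{2\alpha}\,\frac{|\xi|-R}{|\xi|}\,|\hat\theta|^2\,d\xi\,dt\le-2R^{2\alpha}\int_{t_1}^{t_2}Z\,dt .
\]
So $e^{2R^{2\alpha}t}Z$ is nonincreasing, and $w^2\le RH$ on $[s,T]$. The frequencies $|\xi|\ge2R$ contribute at most $w^2/(2R)$ to $H$. Therefore, by \eqref{back},
\[
w(t)^2\le2R\int_{|\xi|<2R}|\xi|^{-1}|\hat\theta|^2d\xi\le C(T-t)^2w(t)^4,\qquad s\le t<T .
\]
This is impossible for $t$ close to $T$, since $0<w(t)\le w(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Lemma \ref{l:zero} gives $\|\theta(t)\|\to0$. If $w$ has a zero, then (ii) holds. Otherwise take $m$ and $K$ from Proposition \ref{p:gauge}, and define
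\[
\theta_+=\theta_0+\int_0^\infty e^{sA}P_{\rho(s)}N(s)\,ds .
\]
By \eqref{Nlow}, the function $F=P_\rho N$ satisfies the hypothesis of Proposition \ref{p:LP}(1). So the integral converges in $L^2$, and $\|S(t)(\theta_+-f_t)\|\le CK^2m(t)^2$. Together with \eqref{head}, this gives
\[
\limsup_{t\to\infty}\,m(t)^{-\kappa}\|\theta(t)-S(t)\theta_+\|\le2Ke^{-M}.
\]
As $M$ is arbitrary, $\|\theta(t)-S(t)\theta_+\|=o(m(t)^\kappa)$.

For $t\in G$ we have $\|\theta(t)\|\ge m(t)/K$. Hence $\|S(t)\theta_+\|\ge m(t)/(2K)$ for large $t\in G$, and by continuity for all large $t$. This proves (i). The last assertions follow from Proposition \ref{p:noext} and Lemmas \ref{l:ee} and \ref{l:exist}. \qed

\section{Solutions with prescribed asymptotics}\label{s:conv}

\subsection{Proof of Theorem \ref{t:conv}}

The idea is to read the formula for $\theta_+$ as an equation for $\theta_0$, with the gauge supplied by the prescribed linear solution. We solve a truncated version of this equation by weak compactness, and then check that the truncation is never active.

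\begin{Proposition}\label{p:wave}
Let $1\le\kappa<2$ and $L>0$. There is $\delta_0>0$ such that, if $g=P_Lg$ and $0<\|g\|\le\delta_0$, then some solution given by Lemma \ref{l:small} satisfies
\[
\|\theta(t)-S(t)g\|=o(\|S(t)g\|^\kappa).
\]
\end{Proposition}

\begin{proof}
By H\"older's inequality, $m(t)=\|S(t)g\|/\|g\|$ is an $L$-gauge, and its rate $\mu$ is continuous. Let $K=4e^L\|g\|$ and
\[
\mathcal B=\{v\in L^2:\ v=P_{2L}v,\ \|v\|\le2\|g\|\}.
\]
This set is convex, weakly compact and weakly metrizable. For small $\delta_0$, each $v\in\mathcal B$ is the datum of a solution $\theta^v$ from Lemma \ref{l:small}.

Suppose that $v_j\rightharpoonup v$ in $\mathcal B$. The $\theta^{v_j}$ are bounded in $L^\infty H^3$ and their time derivatives are bounded in $L^\infty H^1$. So any subsequence has a further subsequence that converges weakly in $H^3$ at every time. By Rellich's theorem the limit solves \eqref{qg}, and by uniqueness it is $\theta^v$. It follows that $N[\theta^{v_j}(s)]\rightharpoonup N[\theta^v(s)]$ in $L^2$ for every $s$.

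We need a weakly continuous retraction onto a ball. Fix an orthonormal basis $(e_k)$ of real $L^2$, and for $x=\sum x_ke_k$ let
\[
\pi_Rx=\sum_k\operatorname{sgn}(x_k)\min\Big\{|x_k|,\Big(R^2-\sum_{j<k}x_j^2\Big)_+^{1/2}\Big\}e_k .
\]
Then $\|\pi_Rx\|\le R$, and $\pi_Rx=x$ if $\|x\|\le R$. Each coordinate of $\pi_Rx$ is a continuous function of $R$ and of finitely many $x_j$. Hence $\pi_R$ is weakly sequentially continuous.

With $R(s)=K^2\rho(s)^\gamma m(s)^2$, define
\[
F^v(s)=P_{\rho(s)}\pi_{R(s)}P_{\rho(s)}N[\theta^v(s)],\qquad\Phi(v)=g-\int_0^\infty e^{sA}F^v(s)\,ds .
\]
By \eqref{tail}, $\|\Phi(v)-g\|\le CK^2\le\|g\|$ if $\delta_0$ is small. So $\Phi$ maps $\mathcal B$ into itself, and it is weakly continuous by dominated convergence. The Schauder--Tychonoff theorem provides a fixed point $v$. Let $\theta=\theta^v$.

For $t\le1$ we have $\|\theta(t)\|\le2\|g\|\le\frac12Km(t)$. Suppose that $t\ge1$ and $\|\theta\|\le Km$ on $[0,t]$. Then \eqref{Nlow} shows that $F^v=P_\rho N$ on $[0,t]$, so that $f_t=g-\int_t^\infty e^{sA}F^v(s)\,ds$. Proposition \ref{p:LP} gives
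\begin{equation}\label{boot}
\|\theta(t)-S(t)g\|\le\big(2Ke^{-M}+C_MK^2\bar b(t)^{1/2}\big)m(t)^\kappa+CK^2m(t)^2 .
\end{equation}
Taking $M=3$, we get
\[
\|\theta(t)\|\le\Big(\frac K4+\frac K{10}+CK^2\Big)m(t)\le\frac K2\,m(t)
\]
when $\delta_0$ is small. By continuity, $\|\theta\|\le Km$ for all times. Thus \eqref{boot} holds for all $t,M\ge1$. We conclude by letting $t\to\infty$ and then $M\to\infty$.
\end{proof}

Now let $f\ne0$, $\lambda_*=\inf\{\lambda>0:P_\lambda f\ne0\}$ and $g=P_{\lambda_*+\epsilon}f$, with $0<\epsilon\le1$. Then $g\ne0$, and $\|g\|\to0$ as $\epsilon\to0$ because circles have measure zero. For small $\epsilon$ we may apply Proposition \ref{p:wave} with $\kappa=1$ and $L=\lambda_*+1$. Finally,
\[
\|S(t)(f-g)\|\le e^{-(\lambda_*+\epsilon)t}\|f\|,\qquad\|S(t)g\|\ge e^{-(\lambda_*+\epsilon/2)t}\|P_{\lambda_*+\epsilon/2}f\| .
\]
So $\|S(t)(f-g)\|=o(\|S(t)g\|)$, and Theorem \ref{t:conv} follows. \qed

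\subsection{Proof of Corollary \ref{c:laws}}

In polar coordinates, $\|S(t)f\|^2=\int_0^\infty e^{-2\lambda t}\varphi(\lambda)\,d\lambda$ with $0\le\varphi\in L^1$, and every such $\varphi$ arises from a real radial $f$. The equivalence therefore follows from Theorems \ref{t:main} and \ref{t:conv}. The limit of $-t^{-1}\log\|\theta(t)\|$ is the infimum of the support of $\varphi$.

Given $\omega$, take a decreasing $C^1$ function $\tilde\omega\to0$ with $\tilde\omega\ge\omega$ for large $t$. Choose $\varphi$ so that $\int_0^{1/t}\varphi=\tilde\omega(t)$ for $t\ge1$. The corresponding solution satisfies $\|\theta(t)\|^2\ge c\,\tilde\omega(t)$ for large $t$, so $\|\theta(t)\|/\omega(t)\to\infty$. \qed

\section{Algebraic decay and optimality of the exponents}\label{s:alg}

\subsection{Proof of Theorem \ref{t:alg}}

Let $I(t)=\int_0^{t/2}\|S(t-s)N(s)\|\,ds$. By \eqref{Nker} and Lemma \ref{l:null},
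\begin{equation}\label{I}
I(t)\le Ct^{-\gamma}\int_0^tw^2ds,\qquad I(t)\le Ct^{-3\gamma/2}\int_0^t\|\theta\|_{\Hm}^2ds .
\end{equation}
We split the Duhamel integral over $[t/2,t]$ at $\nu=M/t$. By \eqref{Nlow} and \eqref{window}, for $t,M\ge1$,
\begin{equation}\label{diff}
\|\theta(t)-S(t)\theta_0\|\le I(t)+\big(2e^{-M/2}+M^\gamma w(t/2)\big)w(t/2).
\end{equation}
As $M$ is arbitrary and $w\to0$, the left hand side is at most $I(t)+o(1)\,w(t/2)$.

Assume one of the two bounds in the theorem, and put $X_\beta(t)=\sup_{s\le t}(1+s)^\beta w(s)$. We claim that $X_\beta$ is bounded as soon as
\begin{equation}\label{enough}
I(t)\le\big(C+o(1)X_\beta(t)\big)t^{-\beta}.
\end{equation}
This is clear if the assumed bound is the one on $\theta$. Otherwise \eqref{diff} gives $(1+t)^\beta w(t)\le C+\frac12X_\beta(t)$ for almost every large $t$, and the claim follows because $w$ is right continuous.

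Once $X_\beta$ is bounded, $\|\theta(t)-S(t)\theta_0\|\le I(t)+o(t^{-\beta})$, and both bounds in the theorem hold. So it is enough to prove \eqref{enough}, together with $I(t)=o(t^{-\beta})$ when $\beta<3\gamma/2$.

\emph{Case $\beta<1$.} By \eqref{I} and Lemma \ref{l:zero},
\[
I(t)\le Ct^{-1}X_\beta(t)\int_0^t(1+s)^{-\beta}w(s)\,ds=o(1)X_\beta(t)\,t^{-\beta}.
\]

\emph{Case $\beta\ge1$.} The first case, applied with exponent $\frac34$, shows that $w\in L^2(0,\infty)$. So $I(t)=O(t^{-\gamma})$, which is enough if $\beta<\gamma$.

If $\beta\ge\gamma$, the claim applied with exponent $\gamma$ shows that $w(t)$ and $\|S(t)\theta_0\|$ are both $O(t^{-\gamma})$. Then for all $t,\lambda>0$,
\begin{equation}\label{besov}
\|P_\lambda\theta(t)\|\le e\|S(1/\lambda)\theta_0\|+\lambda^\gamma\int_0^\infty w^2ds\le C\lambda^\gamma .
\end{equation}
Suppose that $\|P_\lambda v\|\le B\lambda^\gamma$ for all $\lambda$. A dyadic decomposition of $\{|\xi|<r\}$ gives $\|v\|_{\Hm}^2\le CB^2r^3+r^{-1}\|v\|^2$. Optimizing in $r$,
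\begin{equation}\label{interp}
\|v\|_{\Hm}^2\le CB^{1/2}\|v\|^{3/2}.
\end{equation}
Thus $\|\theta(t)\|_{\Hm}^2\le C(1+t)^{-3\gamma/2}$, which is integrable. The second bound in \eqref{I} now gives $I(t)=O(t^{-3\gamma/2})$. \qed

\subsection{Proof of Theorem \ref{t:sharp}}

All three examples come from one function $g$, for which the relevant quadratic interactions have a sign. Fix $0<\epsilon<\frac14$, with $2(1+\epsilon)<\kappa$ in part (a). In the open set
\[
\Omega=\{\eta:\ |\eta-(1,0)|<\tfrac14,\ 1<|\eta|^{2\alpha}<1+\epsilon\}
\]
choose linearly independent points $z_1,z_2$ with $|z_1|\ne|z_2|$. Let $Y$ be the union of the four discs of radius $r_0$ centered at $\pm z_1,\pm z_2$. Let $U$ be the disc of radius $r_0$ centered at $z_1-z_2$. We take $r_0$ so small that $Y\subset\Omega\cup(-\Omega)$ and $U\subset\{|\xi|<\frac34\}$. Define real functions $g_1$ and $g=\delta g_1$ by $\hat g_1=\mathbf 1_Y$, where $\delta>0$ is small.

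Decreasing $r_0$ if necessary, the conditions $\eta,\zeta\in Y$ and $\eta+\zeta\in U$ force $(\eta,\zeta)$ to lie near $(z_1,-z_2)$ or $(-z_2,z_1)$. At these two points $\sigma$ has the same nonzero value. By Lemma \ref{l:null}, for a fixed choice of sign,
\begin{equation}\label{sign1}
\pm\widehat{N[S(s)g]}(\xi)\ge ce^{-2(1+\epsilon)s},\qquad\xi\in U .
\end{equation}
For $\xi_0=(1,1)$ we have $(\eta^\perp\cdot\xi_0)(\eta\cdot\xi_0)=\eta_1^2-\eta_2^2$, which is positive on $Y$. So
\begin{equation}\label{sign2}
q[S(s)g](\xi_0)\ge ce^{-2(1+\epsilon)s}.
\end{equation}

For parts (a) and (b), let $\theta$ be given by Proposition \ref{p:wave} with exponent $\frac32$ and $L=2$. Then $\|\theta(t)\|=O(e^{-t})$ and $\|\theta(t)-S(t)g\|=O(e^{-3t/2})$. Letting the later time in \eqref{duh} tend to infinity, we get
\begin{equation}\label{future}
\hat\theta(\xi,t)=-\int_t^\infty e^{(s-t)|\xi|^{2\alpha}}\hat N(\xi,s)\,ds,\qquad|\xi|<1 .
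\end{equation}

\emph{Part (a).} By bilinearity, $\hat N(\xi,s)$ differs from $\widehat{N[S(s)g]}(\xi)$ by $O(e^{-5s/2})$ on $U$. Since $2(1+\epsilon)<\frac52$, \eqref{sign1} and \eqref{future} give
\[
\|\hat\theta(t)\|_{L^2(U)}\ge ce^{-2(1+\epsilon)t}\qquad\text{for large }t.
\]
Suppose that $\|\theta(t)-S(t)f\|=O(\|\theta(t)\|^\kappa)$. Then $\|S(t)f\|=O(e^{-t})$, so $\hat f=0$ on $U$. Consequently $\|\hat\theta(t)\|_{L^2(U)}=O(e^{-\kappa t})$, which contradicts $\kappa>2(1+\epsilon)$.

\emph{Part (b).} By \eqref{future} and \eqref{Nlow}, $|\hat\theta(\xi,t)|\le C|\xi|e^{-2t}$ for $|\xi|<1$, where $\hat g$ vanishes. Hence $\|\theta(t)-S(t)g\|_{\Hm}=O(e^{-3t/2})$. With \eqref{sign2}, this shows that $q[\theta(s)](\xi_0)>0$ for all $s\ge t_0$, if $t_0$ is large. By \eqref{future}, Lemma \ref{l:null} and dominated convergence,
\[
\lim_{r\to0}r^{-2}\hat\theta(r\xi,t_0)=-\int_{t_0}^\infty q[\theta(s)](\xi)\,ds .
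\]
The right hand side is a nonzero quadratic form in $\xi$. Rescaling with $r=t^{-\gamma/2}$ and using Fatou's lemma, we obtain $\liminf_{t\to\infty}t^{3\gamma/2}\|S(t)\theta(t_0)\|>0$. So the solution $\theta(t_0+\cdot)$ has the required properties.

\emph{Part (c).} Now let $\theta$ be the solution from Lemma \ref{l:small} with $\theta_0=g$, so that $\|S(t)\theta_0\|\le Ce^{-t}$. The constants below do not depend on $\delta$. By \eqref{I}, and \eqref{diff} with $M$ fixed and large,
\[
X_\gamma\le C\delta+\tfrac12X_\gamma+CX_\gamma^2 .
\]
As $X_\gamma$ is continuous and $X_\gamma(0)\le C\delta$, it follows that $X_\gamma\le C\delta$ when $\delta$ is small. Then \eqref{besov} holds with constant $C\delta$, and \eqref{interp} gives
\[
\|\theta(t)\|_{\Hm}^2\le C\delta^2(1+t)^{-3\gamma/2}.
\]
Lemma \ref{l:small} also gives $\|N\|\le C\delta^2$, so $\|\theta(t)-S(t)g\|\le C\delta^2t$. By \eqref{interp} again, $\delta^{-1}\theta(t)\to S(t)g_1$ in $\Hm$ for each $t$, as $\delta\to0$. Dominated convergence and \eqref{sign2} yield
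\[
\lim_{\delta\to0}\delta^{-2}\int_0^\infty q[\theta(s)](\xi_0)\,ds=\int_0^\infty q[S(s)g_1](\xi_0)\,ds>0 .
\]
Fix $\delta$ so small that the quadratic form $q_\infty=\int_0^\infty q[\theta(s)]\,ds$ is nonzero, and let $r=t^{-\gamma/2}$. Since $\hat\theta_0$ vanishes near the origin, \eqref{duh} and Lemma \ref{l:null} give
\[
\lim_{t\to\infty}r^{-2}\hat\theta(r\xi,t)=e^{-|\xi|^{2\alpha}}q_\infty(\xi).
\]
By Fatou's lemma, $\liminf_{t\to\infty}t^{3\gamma/2}\|\theta(t)\|>0$. \qed

\end{document}
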